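# Trigger Strategies and the Nash Region of the Two-User Interference Channel with Perfect Output Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the $\eta$-Nash equilibrium ($\eta$-NE) region of the two-user Gaussian interference channel with perfect output feedback and nonzero cross gains is expressed exactly in terms of the capacity region, for every $\eta>0$. It consists of the achievable rate pairs in which each user is at most $\eta$ below the rate obtained by treating interference as noise. The one-bit approximation of Perlaza, Tandon, Poor and Han, stated for $\eta\ge1$, follows by inserting the capacity bounds of Suh and Tse. No new coding scheme is needed: any reliable code becomes an equilibrium once each transmitter tests the other through the feedback link and jams when the test fails. A separate argument of the same kind recovers the result for the linear deterministic channel.

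**Index Terms.** Interference channel, output feedback, Nash equilibrium, trigger strategies.

## I. Introduction

In a decentralized interference channel (IC), each user selects its own code and cares only about its own rate. The relevant limit is then the $\eta$-NE region: the rate pairs at which neither user can gain more than $\eta$ bits per channel use by changing its code. Without feedback, Berry and Tse [3] determined this region for the linear deterministic IC and approximated it for the Gaussian IC. With perfect output feedback, Suh and Tse [2] did the same for the capacity region, and Perlaza, Tandon, Poor and Han [1] for the $\eta$-NE region. Noisy feedback is treated in [4] and [5].

These equilibrium proofs share one route. A Han–Kobayashi code is redesigned to carry random symbols, and its error probability is analyzed. The gain from a deviation is then bounded through the rate of those symbols, and the split rates are eliminated from a system of inequalities. In the Gaussian IC with feedback, this route has given equilibria only for $\eta\ge1$.

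This paper instead uses feedback for monitoring. The users repeat an arbitrary reliable code. Occasionally, and without warning, a transmitter sends white noise in place of a codeword. It then sees both the input and the output of the other encoder through additive Gaussian noise, so it can test statistically whether that encoder follows the code. A user that passes the test cannot exceed its agreed rate, and a user that fails it is jammed. The argument involves no rate splitting, no analysis of a superposition code and no elimination of variables.

The underlying ideas have a long history:

- Trigger strategies come from the folk theorem for repeated games [6], and cumulative statistical tests from Radner [7].
- Etkin, Parekh and Tse [8] used punishment by interference in a repeated spectrum-sharing game whose users treat interference as noise.
- Secret random tests appear in Rahman [9].
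- The detection of a misbehaving relay from what it sends back is studied in [10] and [11].
- The random filling of unused levels in Sec. III is from [3], and the side information given to the deviating receiver in Sec. IV follows the converse in [2].

The contribution here is a test that limits the information rate of an arbitrary deviating feedback encoder, together with the resulting exact characterization.

Sec. II describes the game and reduces the problem to two conditions. Sec. III verifies them for the linear deterministic IC, and Sec. IV for the Gaussian IC. These two sections are independent of each other. Sec. V concludes.

## II. Problem Formulation

### A. Channel Model

User $i\in\{1,2\}$ consists of transmitter $i$ and receiver $i$, and $j$ denotes the other user. Logarithms are in base 2. In the Gaussian IC,

$$Y_{i,t}=h_{ii}X_{i,t}+V_{i,t},\qquad V_{i,t}=h_{ij}X_{j,t}+Z_{i,t}, \tag{1}$$

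where the gains are real and the $Z_{i,t}$ are independent standard Gaussian variables. Let $\mathrm{SNR}_i=h_{ii}^2$ and $\mathrm{INR}_{ij}=h_{ij}^2$. After channel use $t$, transmitter $i$ learns $Y_{i,t}$, and hence $V_{i,t}$.

A *configuration* $s_i$ specifies:

- a block length $N_i$ and a number $M_i$ of uniform information bits per block;
- a random variable $\Omega_i$, shared by transmitter $i$ and receiver $i$ and hidden from user $j$;
- measurable encoders that compute $X_{i,t}$ from the bits, $\Omega_i$ and the earlier outputs of the block;
- a decoder.

In the Gaussian IC, $\mathbb E\|X_i\|^2\le N_i$ is required in every block, whatever user $j$ does. The Appendix shows that nothing changes if this constraint is imposed on every realization and $\Omega_i$ is an integer, as in the literal wording of [1].

The configurations are repeated, with fresh bits and fresh randomness, over a horizon $T$ that is a common multiple of $N_1$ and $N_2$. The choice of multiple is immaterial. Over the horizon, $W_i$ denotes all the bits of user $i$, $\Omega_i$ all its randomness, and $p_i$ its average bit error probability.

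The capacity region $\mathcal C$ is the set of rate pairs that can be approached with arbitrarily small $p_1$ and $p_2$. It is closed and convex.

### B. Game Formulation

For a threshold $\epsilon>0$, the utility of user $i$ is $M_i/N_i$ if $p_i<\epsilon$, and zero otherwise. A pair $(s_1,s_2)$ is an $\eta$-NE if neither user can raise its utility by more than $\eta$ by changing its configuration, including its block length. The limits left implicit in [1] are taken as in [3].

**Definition 1 ($\eta$-NE Region).** For $\eta>0$, a rate pair $R$ belongs to $\mathcal N_\eta$ if, for every $\delta>0$ and all sufficiently small $\epsilon$, there is an $\eta$-NE whose utilities are within $\delta$ of $R$. Moreover, $\mathcal N_0=\bigcap_{\eta>0}\mathcal N_\eta$.

Each channel model has a pair of reference rates $L=(L_1,L_2)$, specified below. Let

$$\mathcal B_\eta=\{R:\ R_i\ge (L_i-\eta)^+,\ i=1,2\}.$$

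**Definition 2 (Enforceable Rate Pairs).** A rate pair $R$ is *enforceable* if, for all $\delta,\epsilon>0$, there is a pair $(s_1,s_2)$ with rates within $\delta$ of $R$ and $p_1,p_2<\epsilon$ that has the following property. For each $i$, every configuration of user $i$ played against $s_j$ satisfies

$$\tfrac1T\, I(W_i;Y_{i,1},\dots,Y_{i,T}\mid\Omega_i)\le\max(R_i,L_i)+\delta. \tag{2}$$

**Lemma 1.** *Suppose that:*

*(a) $L\in\mathcal C$, and for every $\epsilon$ and every $s_j$, user $i$ can obtain a utility of at least $L_i$ up to an arbitrarily small loss;*

*(b) every $R\in\mathcal C$ is enforceable.*

*Then $\mathcal N_\eta=\mathcal C\cap\mathcal B_\eta$ for all $\eta\ge0$.*

*Proof.* It suffices to treat $\eta>0$. By (a), the utility of user $i$ at an $\eta$-NE is at least $L_i-\eta$. Utilities are rates achieved with error below $\epsilon$, since a user with zero utility may regard its bits as part of $\Omega_i$. Hence $\mathcal N_\eta\subseteq\mathcal C\cap\mathcal B_\eta$.

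Conversely, let $R\in\mathcal C\cap\mathcal B_\eta$. The set $\mathcal N_\eta$ is closed, and $R$ can be moved slightly toward $L$ within $\mathcal C$. It may therefore be assumed that $\max(R_i,L_i)<R_i+\eta$ for both $i$.

Take the configurations of Definition 2. By Fano's inequality for bit errors, a deviation with $p_i<\epsilon<1/2$ has rate at most

$$\frac{\max(R_i,L_i)+\delta}{1-H_2(\epsilon)},$$

where $H_2$ is the binary entropy function. For small $\delta$ and $\epsilon$, this is less than $R_i-\delta+\eta$. ∎

In both models, an equilibrium block will consist of $B$ *rounds* of $n$ channel uses each.

## III. Linear Deterministic Interference Channel with Feedback

Let $q$ be the largest of the nonnegative integers $n_{11},n_{12},n_{21},n_{22}$, and let $S$ be the $q\times q$ lower shift matrix. Inputs and outputs lie in $\mathbb F_2^q$, and

$$Y_{i,t}=S^{q-n_{ii}}X_{i,t}+S^{q-n_{ij}}X_{j,t}.$$

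In this section, $L_i=(n_{ii}-n_{ij})^+$.

### A. Preliminaries and Existing Results

**Lemma 2 (Corollary 1 in [2]).** *The region $\mathcal C$ is the set of nonnegative pairs with $R_i\le U_i$ and $R_1+R_2\le\Sigma$, where*

$$U_i=\max\big(n_{ii},\min(n_{12},n_{21})\big),\qquad \Sigma=\min_{m\in\{n_{12},n_{21}\}}\big[\max(n_{11},m)+\max(n_{22},m)-m\big].$$

*Its points are approached by codes with vanishing message error probability.*

### B. Main Result

**Theorem 1 (Theorem 1 in [1]).** *For the linear deterministic IC with feedback and every $\eta\ge0$, $\mathcal N_\eta=\mathcal C\cap\mathcal B_\eta$.*

### C. Proof of Theorem 1

Condition (a) of Lemma 1 holds because the top $L_i$ levels of transmitter $i$ arrive free of interference. For condition (b), the trigger is a decoding error at a user's own receiver, which its transmitter detects through feedback.

A *behavior* of user $i$ in a round is any causal encoder driven by a finite-valued message $W$ and by side information $\Omega$ known to its receiver. The law of $(W,\Omega)$ is arbitrary, but independent of the other user's data. Write $I_i=I(W;Y_i\mid\Omega)$. Two facts are used.

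- **(F1)** If transmitter $j$ sends independent uniform bits on all levels, then $I_i\le n\max(n_{ii},n_{ij})-n\,n_{ij}=nL_i$.
- **(F2)** For any two behaviors, $(I_1/n,I_2/n)\in\mathcal C$. Indeed, a round can serve as one letter of a memoryless channel with state $\Omega$ known at both ends. Each user can then code over many rounds with its own random codebook, treating the other as noise.

Call a rate pair $r$ *supported* if, for every $\delta>0$, there are codes of every large length $n$ with the following properties. Their rates are within $\delta$ of $r$, and their message error probabilities vanish as $n\to\infty$. Moreover, for each $i$, every behavior of user $i$ against the code of user $j$ satisfies

$$I_i\le n(r_i+\delta)+nqP_j, \tag{3}$$

where $P_j$ is the resulting message error probability of user $j$.

**Lemma 3.** *A pair $r\in\mathcal C$ is supported if $r_1+r_2=\Sigma$ or if $r\ge L$ componentwise.*

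*Proof.* Suppose that $r_1+r_2=\Sigma$, and take codes from Lemma 2 with rates slightly below $r$. Fano's inequality gives $I_j\ge n(r_j-\delta)-nqP_j$ for large $n$. By (F2), $I_i+I_j\le n\Sigma$, and (3) follows.

The supported pairs form a convex set, by concatenation of codes and the chain rule. It thus remains to treat those vertices of $\mathcal C\cap\{r\ge L\}$ whose sum is less than $\Sigma$. Since $\Sigma\le U_1+U_2$, these are among $L$, $(L_1,U_2)$ and $(U_1,L_2)$.

For $L$, both users send uniform bits on all levels, the top $L_i$ being the message, and (F1) applies.

Suppose next that $L_1+U_2<\Sigma$. Since $\Sigma\le L_1+\max(n_{22},n_{12})$, it follows that $U_2=\max(n_{22},n_{21})<n_{12}$. Let transmitter 2 fill its levels $U_2+1,\dots,n_{12}$ with random bits. They do not reach receiver 2, and they turn the bottom $k=n_{12}-U_2$ levels at receiver 1 into independent noise.

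What remains is the channel with $n_{11}$ replaced by $(n_{11}-k)^+$ and $n_{12}$ by $U_2$. By Lemma 2, its sum capacity is $L_1+U_2$ and is attained at $(L_1,U_2)$. The first paragraph, applied to this channel, gives codes that satisfy (3) for $i=1$. For $i=2$, it suffices that $I_2\le H(Y_2)\le nU_2$. The vertex $(U_1,L_2)$ is symmetric. ∎

**Lemma 4.** *Every $R\in\mathcal C$ is enforceable.*

*Proof.* Raise each coordinate of $R$ that is below $L_i$ toward $L_i$, stopping if the sum reaches $\Sigma$. The resulting pair $r$ is supported, and $R_i\le r_i\le\max(R_i,L_i)$. Take its codes, and replace the surplus message bits by random bits.

A block consists of $B\ge q/\delta$ rounds of these codes. After the first decoding error at its own receiver, a transmitter sends uniform bits until the block ends. When both users comply, the error probabilities vanish as $n\to\infty$.

Let user $i$ deviate. Before each round, tell its receiver whether user $j$ has begun to jam, at a cost of one bit. Apply the chain rule, using (F1) in the jammed rounds and (3) in the others. Each block has at most one first error, so the terms $nqP_j$ contribute at most $nq$ per block. The left side of (2) is therefore at most

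$$\max(r_i+\delta,L_i)+q/B+1/n\le\max(R_i,L_i)+3\delta$$

for large $n$. Since $\delta$ is arbitrary, this proves the lemma and Theorem 1. ∎

## IV. Gaussian Interference Channel with Feedback

In this section,

$$L_i=\tfrac12\log\Big(1+\frac{\mathrm{SNR}_i}{1+\mathrm{INR}_{ij}}\Big).$$

### A. Preliminaries and Existing Results

Let $A_i(\rho)=1+\mathrm{SNR}_i+\mathrm{INR}_{ij}+2\rho\sqrt{\mathrm{SNR}_i\mathrm{INR}_{ij}}$. The region $\underline{\mathcal R}$ consists of the nonnegative pairs that satisfy, for some $\rho\in[0,1]$ and both $i$,

$$\begin{aligned}
R_i&\le\tfrac12\log A_i(\rho)-\tfrac12,\\
R_i&\le\tfrac12\log\big(1+(1-\rho)\mathrm{INR}_{ji}\big)+\tfrac12\log\Big(2+\frac{\mathrm{SNR}_i}{\mathrm{INR}_{ji}}\Big)-1,\\
R_1+R_2&\le\tfrac12\log\Big(2+\frac{\mathrm{SNR}_i}{\mathrm{INR}_{ji}}\Big)+\tfrac12\log A_j(\rho)-1.
\end{aligned}$$

The region $\overline{\mathcal R}$ is defined in the same way by

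$$\begin{aligned}
R_i&\le\tfrac12\log A_i(\rho),\\
R_i&\le\tfrac12\log\big(1+(1-\rho^2)(\mathrm{SNR}_i+\mathrm{INR}_{ji})\big),\\
R_1+R_2&\le\tfrac12\log\Big(1+\frac{(1-\rho^2)\mathrm{SNR}_i}{1+(1-\rho^2)\mathrm{INR}_{ji}}\Big)+\tfrac12\log A_j(\rho).
\end{aligned}$$

Write $(R-1)^+=\big((R_1-1)^+,(R_2-1)^+\big)$.

**Lemma 5 (Theorems 2–4 in [2], for the real channel).** *The inclusion $\mathcal C\subseteq\overline{\mathcal R}$ holds. If $\mathrm{INR}_{12},\mathrm{INR}_{21}\ge1$, then $\underline{\mathcal R}\subseteq\mathcal C$, and $(R-1)^+\in\underline{\mathcal R}$ for every $R\in\overline{\mathcal R}$.*

### B. Main Results

**Theorem 2.** *For the Gaussian IC with feedback, if $h_{12}h_{21}\ne0$, then for every $\eta\ge0$,*

$$\mathcal N_\eta=\mathcal C\cap\mathcal B_\eta.$$

The proof does not use Lemma 5. Combining the two statements gives the main result of [1], without the restriction $\eta\ge1$.

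**Corollary 1 (Theorem 2 in [1]).** *Let $\mathrm{INR}_{12},\mathrm{INR}_{21}\ge1$ and $\eta\ge0$. Then*

$$\underline{\mathcal R}\cap\mathcal B_\eta\ \subseteq\ \mathcal N_\eta\ \subseteq\ \overline{\mathcal R}\cap\mathcal B_\eta. \tag{4}$$

*The two bounds are within one bit: if $R$ lies in the outer one, then $(R-1)^+$ lies in the inner one, provided that $(R-1)^+\in\mathcal B_\eta$. This proviso holds whenever $\eta\ge1$ and $R\ge L$.*

**Remark 1.** Neither qualification in Corollary 1 can be dropped. The proviso is needed because $\mathcal N_\eta\subseteq\mathcal B_\eta$.

The condition on the INRs is the one under which [1, Appendix C] derives the inner bound. Without it, (4) can fail. For $\mathrm{SNR}_1=\mathrm{SNR}_2=1$, $\mathrm{INR}_{12}=100$ and $\mathrm{INR}_{21}=0.01$, the pair $(2,0)$ lies in $\underline{\mathcal R}\cap\mathcal B_1$ but not in $\overline{\mathcal R}$.

If a cross gain is zero, $\underline{\mathcal R}$ is undefined. In every other case, Theorem 2 shows that (4) holds exactly when $\underline{\mathcal R}\cap\mathcal B_\eta$ is achievable.

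### C. Proof of Theorem 2

The two conditions of Lemma 1 are verified as follows:

- Lemma 6 gives condition (a).
- Lemma 7 shows what a transmitter learns by sending noise.
- Lemma 8 turns this into a test of the other user.
- Lemma 9 adds the trigger and gives condition (b).

#### 1) Proof of condition (a)

The pair $L$ is achieved by independent Gaussian codebooks. The following version of nearest-neighbor decoding [12] allows the interferer to use feedback.

**Lemma 6.** *For every $s_j$, every $\epsilon>0$ and every $0\le R<L_i$, user $i$ has a configuration with rate at least $R$ and $p_i<\epsilon$.*

*Proof.* Let $n$ be a multiple of $N_j$, and let $\Omega_i$ be a codebook of $2^{\lceil nR\rceil}$ independent standard Gaussian words of length $n$. The transmitted symbols are i.i.d., so $X_{i,t}$ is independent of $V_{i,t}$. Also, the pairs $(X_i,Y_i)$ in successive blocks of user $j$ are i.i.d.

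By the law of large numbers, the cosine of the angle between $h_{ii}X_i$ and $Y_i$ converges in probability to a constant $c>0$ with

$$c^2\ge\frac{\mathrm{SNR}_i}{1+\mathrm{SNR}_i+\mathrm{INR}_{ij}}=1-2^{-2L_i}.$$

Choose $c'\in(0,c)$ with $1-c'^2<2^{-2R}$. Every other word is isotropic and independent of $Y_i$. By the spherical cap bound, its cosine exceeds $c'$ with probability at most $(1-c'^2)^{(n-1)/2}$. The union bound shows that decoding by the largest cosine succeeds with probability tending to one. ∎

#### 2) Proof of condition (b)

Fix $R\in\mathcal C$ and small $\delta,\epsilon>0$. There is a deterministic *base code*

$$X_i=f_i(w_i,V_i),\qquad w_i\in\{0,1\}^{M_i},$$

of arbitrarily large length $n$, with each $f_i$ strictly causal in $V_i$, such that:

- $|M_i/n-R_i|<\delta$, and both bit error probabilities are below $\epsilon/2$;
- $\|f_i(w,v)\|^2=n$ for all $w$ and $v$.

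To obtain it, repeat a reliable pair of configurations many times and append a small fraction of idle channel uses. Let each transmitter fall silent if its energy is about to exceed $n$. By the law of large numbers, this is unlikely. Then fix good values of $\Omega_1$ and $\Omega_2$, and spend any remaining energy in the last idle use.

By symmetry, only the monitoring of user 1 by user 2 is described. In a *code round*, transmitter 2 uses the base code with a fresh message. In a *noise round*, it sends a fresh standard Gaussian vector $G\in\mathbb R^n$.

Given $W_1$, $\Omega_1$ and the past, any configuration of user 1 acts in a round as a strictly causal map

$$X_1=F(V_1).$$

Let $\mathbb P_{\mathrm N}$ and $\mathbb E_{\mathrm N}$ denote probability and expectation in a noise round with $F$ fixed.

One elementary fact is used repeatedly. A map of the form $o_t=z_t+g_t(z_1,\dots,z_{t-1})$ is a bijection that preserves volume, by Fubini's theorem, and hence preserves differential entropy. For fixed $F$, this applies to $V_1\mapsto Y_1$. In a code round with a fixed message, it also applies to $(Z_1,Z_2)\mapsto(Y_1,V_2)$.

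**Lemma 7.** *For every continuous $\psi:\mathbb R^{2n}\to\mathbb R$ with compact support and every $\theta>0$, there is a bounded measurable $\varphi$ such that, for all $F$,*

$$\big|\mathbb E_{\mathrm N}\,\varphi(G,V_2)-\mathbb E_{\mathrm N}\,\psi(X_1,V_1)\big|\le\theta.$$

*Proof.* The vectors $G$ and $V_1$ are jointly Gaussian. Thus $G=\mu V_1+G'$, where $\mu=h_{12}/(1+h_{12}^2)\neq0$ and $G'$ is Gaussian and independent of $V_1$. Consequently,

$$\big(V_2/h_{21},\,G/\mu\big)=(X_1,V_1)+\Xi,$$

where $\Xi=(Z_2/h_{21},G'/\mu)$ is a centered Gaussian vector independent of $(X_1,V_1)$. Its law does not depend on $F$.

Approximate $\psi$ uniformly within $\theta$ by a function $\psi'$ whose Fourier transform is smooth and compactly supported. Dividing this transform by the characteristic function of $\Xi$ gives a bounded $\varphi'$ with $\mathbb E\varphi'(z+\Xi)=\psi'(z)$ for all $z$. Take $\varphi(G,V_2)=\varphi'(V_2/h_{21},G/\mu)$. ∎

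The next lemma shows that a user that passes the test confines the observations to a set of small volume. Volume is denoted by $|\cdot|$.

**Lemma 8.** *For large $n$, there are a bounded measurable $\varphi$ and Borel sets $\mathcal S_m\subset\mathbb R^{2n}$, one for each message $m$ of user 2, with*

$$|\mathcal S_m|\le2^{M_1+1}\big(2\pi e(1+\delta)\big)^n, \tag{5}$$

*such that $\Phi(F)=\mathbb E_{\mathrm N}\,\varphi(G,V_2)$ has the following properties.*

*(i) $\Phi(f_1(w,\cdot))\le\delta$ for every message $w$.*

*(ii) Call a code round with message $m$ regular if $(Y_1,V_2)\in\mathcal S_m$ and $\|X_1\|^2\ge(1-\delta)n$. For all $F$ and $m$, the round is irregular with probability at most $\Phi(F)+2\delta$.*

*Proof.* Let $D\subset\mathbb R^{2n}$ be the closed ball of radius $\sqrt{2n(1+\delta)}$ about the origin. Then $|D|\le(2\pi e(1+\delta))^n$. For large $n$, the noise $Z=(Z_1,Z_2)$ lies in $D$ with probability at least $1-\delta$.

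*Comparison of the two kinds of round.* In a code round, each $V_{1,t}$ has conditional density at most $(2\pi)^{-1/2}$ given the past, so $V_1$ has density at most 1. When $Z\in D$, the vector $V_1$ lies in a fixed ball. In a noise round, the density of $V_1$ is at least some $c>0$ on that ball. Hence, for all $F$ and $m$ and every Borel set $A$,

$$\mathbb P(V_1\in A,\ Z\in D)\le\mathbb P_{\mathrm N}(V_1\in A)/c, \tag{6}$$

where the left side refers to the code round.

*The sets.* Borel probability measures are inner regular. Therefore the union over $w$ of the graphs $\{(f_1(w,v),v):v\in\mathbb R^n\}$ contains a compact set $K$ such that

$$\mathbb P_{\mathrm N}\big((f_1(w,V_1),V_1)\notin K\big)\le c\delta/2\quad\text{for every }w. \tag{7}$$

For $\zeta\ge0$, let $K_\zeta$ be the closed $\zeta$-neighborhood of $K$, and put

$$\mathcal S_m(\zeta)=\Big\{(h_{11}x+v,\,u):\ (x,v)\in K_\zeta,\ \big(v-h_{12}f_2(m,u),\,u-h_{21}x\big)\in D\Big\}.$$

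These sets are bounded and Borel. By (1), in a code round with message $m$,

$$(X_1,V_1)\in K_\zeta\ \text{ and }\ Z\in D\quad\Longrightarrow\quad(Y_1,V_2)\in\mathcal S_m(\zeta).$$

Every point of $\mathcal S_m(0)$ is the value of $(Y_1,V_2)$ produced by the base code from some message $w$ and some noise in $D$. Preservation of volume gives $|\mathcal S_m(0)|\le2^{M_1}|D|$.

By compactness, applied with $u$ fixed, the sets $\mathcal S_m(\zeta)$ decrease to $\mathcal S_m(0)$ as $\zeta\downarrow0$. Fix $\zeta>0$ so small that the sets $\mathcal S_m=\mathcal S_m(\zeta)$ satisfy (5) and that $\|x\|^2\ge(1-\delta)n$ on $K_\zeta$. A code round is then regular whenever $(X_1,V_1)\in K_\zeta$ and $Z\in D$.

*The test.* Let $\psi$ be continuous, with values in $[0,1]$, equal to 1 on $K$ and to 0 outside $K_\zeta$. After subtracting from a constant and rescaling, Lemma 7 gives a bounded $\varphi$ with

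$$\Big|\Phi(F)-\tfrac1c\,\mathbb E_{\mathrm N}\big[1-\psi(X_1,V_1)\big]\Big|\le\delta/2\quad\text{for all }F.$$

Property (i) follows from (7). For (ii), apply (6) to $A=\{v:(F(v),v)\notin K_\zeta\}$. The probability of an irregular round is at most $\delta+\mathbb P_{\mathrm N}(V_1\in A)/c\le\Phi(F)+2\delta$. ∎

**Lemma 9.** *Every $R\in\mathcal C$ is enforceable.*

*Proof.* Take $n\ge1/\delta$ large enough for Lemma 8. Let $\Lambda\geq 1$ bound the absolute values of both users' test functions. Fix $\lambda=\min(\delta/\Lambda,\epsilon/8)$, and then take $B$ large.

*The configurations.* A block consists of $B$ rounds. Until it raises an alarm, transmitter 2 chooses each round privately and independently:

- with probability $\lambda$, it plays a noise round and records the score $\varphi(G,V_2)/\lambda$;
- otherwise, it plays a code round and records the score 0.

It raises the alarm once the total score in the block exceeds $3\delta B$, and then plays noise rounds until the block ends. Receiver 2 applies the base decoder to every round. User 1 acts symmetrically.

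The power constraint is met. Each score has absolute value at most $\Lambda/\lambda$, and its conditional mean given $F$ and the past is $\Phi(F)$.

*Reliability.* Suppose that both users comply. Until the first alarm, Lemma 8(i) bounds the conditional mean of each score by $\delta+\lambda\Lambda\le2\delta$. An alarm thus requires the martingale of centered scores to exceed $\delta B$. By Kolmogorov's maximal inequality, this has probability at most $\Lambda^2/(\lambda^2\delta^2B)$ for each user. Hence, for large $B$,

$$p_i<\frac\epsilon2+2\lambda+\frac{2\Lambda^2}{\lambda^2\delta^2B}<\epsilon.$$

*Irregular rounds are rare.* Now let user 1 use any configuration. Select a round uniformly from the horizon. Let $\alpha$, $\beta$ and $\gamma$ be the probabilities that it is a regular code round, an irregular code round and a noise round, respectively.

In a given block, let $F_b$ be the map used in round $b$. Let $\tau$ be the round that raises the alarm, or $B$ if there is none. The event $\{b\le\tau\}$ is determined before round $b$, and the final score is at most $3\delta B+\Lambda/\lambda$. Therefore, for large $B$,

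$$\mathbb E\sum_{b\le\tau}\Phi(F_b)\le4\delta B.$$

Code rounds occur only for $b\le\tau$, so Lemma 8(ii) gives $\beta\le6\delta$.

*The information bound.* In round $b$ of the horizon, give receiver 1 two items:

- a label $Q_b$, equal to "noise" in a noise round and to the message of user 2 in a code round;
- an observation $O_b$, equal to $Y_1$ in a noise round and to $(Y_1,V_2)$ in a code round.

Let $\mathcal H_b$ consist of $\Omega_1$ and all earlier labels and observations. The message of user 2 is fresh, so $Q_b$ carries at most one bit about $W_1$ given $\mathcal H_b$. By the chain rule, the mutual information in (2) is at most

$$\sum_b\Big[1+h(O_b\mid\mathcal H_b,Q_b)-h(O_b\mid W_1,\mathcal H_b,Q_b)\Big]. \tag{8}$$

The pair $(W_1,\mathcal H_b)$ determines $F_b$. By preservation of volume, the last entropy in (8) equals $n\log(2\pi e)$ in a code round and $\frac n2\log\big(2\pi e(1+\mathrm{INR}_{12})\big)$ in a noise round.

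In the first entropy, pass to the uniformly selected round, drop $\mathcal H_b$, and condition on regularity at a cost of one more bit. The three cases contribute as follows to the average difference of entropies.

- **Regular rounds** contribute at most $\alpha\big(M_1+1+n\log(1+\delta)\big)$, by (5).

- **Irregular rounds** contribute at most $\beta n\log(\kappa/\beta)$, by the Gaussian maximum entropy bound. Here $\kappa$ depends only on the gains and is chosen so that the power constraints give $\mathbb E\|(Y_1,V_2)\|^2\le2n\kappa$.

- **Noise rounds** contribute at most
$$\frac{\gamma n}{2}\log\Big(1+\frac{P\,\mathrm{SNR}_1}{1+\mathrm{INR}_{12}}\Big),$$
where $P$ is the average power of transmitter 1 in these rounds. This uses the same bound and the independence of $X_{1,t}$ and $V_{1,t}$. Regular rounds consume energy, so $\gamma P\le1-\alpha+\delta$. Also $\gamma\le1-\alpha$. Since $\log(1+tx)\le t\log(1+x)$ for $t\ge1$, the contribution is at most $n(1-\alpha+\delta)L_1$.

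The left side of (2) is therefore at most

$$\alpha\frac{M_1}{n}+(1-\alpha+\delta)L_1+\log(1+\delta)+\beta\log\frac\kappa\beta+\frac3n\ \le\ \max(R_1,L_1)+O\Big(\delta\log\frac1\delta\Big).$$

The implied constant depends only on the gains. Since $\delta$ is arbitrary, this proves the lemma and Theorem 2. ∎

## V. Conclusions

With perfect output feedback, the only obstacle to equilibrium is the rate that each user can secure alone. This holds in the linear deterministic IC and, for every $\eta>0$, in the Gaussian IC with nonzero cross gains. Any improvement of the bounds on the Gaussian feedback capacity region therefore transfers directly to the $\eta$-NE region.

Two questions are not addressed here. First, the argument gives no useful estimate of the block length needed for a prescribed $\eta$. Second, it relies on each transmitter knowing $V_i$ exactly, and so it does not cover noisy feedback.

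## Appendix: Pathwise Power Constraint and Integer Randomness

Suppose that $\|X_i\|^2\le N_i$ is required for every realization. The base code already meets this requirement, so $\mathcal C$ is unchanged. In Lemma 6, use a variance slightly below 1, and send zeros when the selected word has too much energy. That event has vanishing probability.

In noise rounds, draw $G$ uniformly from the ball of radius $\sqrt n$. Apart from Lemma 7 and $\mathbb E\|G\|^2\le n$, the proofs of Lemmas 8 and 9 need only three properties of such a round:

- $V_1$ has a positive continuous density.
- $X_{1,t}$ and $V_{1,t}$ are uncorrelated. This holds because the law of $V_1$ is invariant under a change of sign of any coordinate.
- $h(V_1)\ge\frac n2\log\big(2\pi e(1+\mathrm{INR}_{12})\big)-o(n)$. This follows from the entropy power inequality, since $h(G)=\frac n2\log(2\pi e)-o(n)$.

Lemma 7 also remains true. By the Stone–Weierstrass theorem, it suffices to treat $\psi(x,v)=a(x)b(v)$, where $b$ is bounded and $a$ has a smooth, compactly supported Fourier transform. As before, there is a bounded $\tilde a$ with $\mathbb E\tilde a(h_{21}x+Z_2)=a(x)$.

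The functions $\mathbb E[\tilde b(G)\mid V_1]$, with $\tilde b$ bounded, are dense in $L^1$ of the law of $V_1$. Indeed, if a bounded function $u$ is orthogonal to all of them, then the analytic function $g\mapsto\mathbb E\,u(h_{12}g+Z_1)$ vanishes on the ball. It then vanishes everywhere, which forces $u=0$ almost everywhere. Choose $\tilde b$ so that $\mathbb E[\tilde b(G)\mid V_1]$ is close to $b(V_1)$ in $L^1$, and take $\varphi=\tilde b(G)\,\tilde a(V_2)$.

Finally, suppose that $\Omega_i$ must be an integer. Replace the uniform law by a sign-invariant law on the rational points of the ball that gives each of them positive mass and is weakly close to the uniform law. The three properties and the density argument persist, because $h(V_1)$ is weakly continuous in the law of $G$ on the ball. In Lemma 6, round the codewords toward zero on a fine grid, which changes the cosines by an arbitrarily small amount.

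## References

[1] S. M. Perlaza, R. Tandon, H. V. Poor, and Z. Han, "Perfect output feedback in the two-user decentralized interference channel," *IEEE Trans. Inf. Theory*, vol. 61, no. 10, 2015; arXiv:1306.2878.

[2] C. Suh and D. N. C. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory*, vol. 57, no. 5, 2011; arXiv:1005.3338.

[3] R. A. Berry and D. N. C. Tse, "Shannon meets Nash on the interference channel," *IEEE Trans. Inf. Theory*, vol. 57, no. 5, 2011; arXiv:1007.1756.

[4] V. Quintero, S. M. Perlaza, J.-M. Gorce, and H. V. Poor, "Nash region of the linear deterministic interference channel with noisy output feedback," arXiv:1705.04051, 2017.

[5] V. Quintero, S. M. Perlaza, J.-M. Gorce, and H. V. Poor, "Approximate Nash region of the Gaussian interference channel with noisy output feedback," arXiv:1809.06968, 2018.

[6] J. W. Friedman, "A non-cooperative equilibrium for supergames," *Rev. Econ. Stud.*, vol. 38, no. 1, 1971.

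[7] R. Radner, "Monitoring cooperative agreements in a repeated principal-agent relationship," *Econometrica*, vol. 49, no. 5, pp. 1127–1148, 1981.

[8] R. Etkin, A. Parekh, and D. Tse, "Spectrum sharing for unlicensed bands," *IEEE J. Sel. Areas Commun.*, vol. 25, no. 3, 2007.

[9] D. Rahman, "But who will monitor the monitor?" *Amer. Econ. Rev.*, vol. 102, no. 6, 2012.

[10] E. Graves and T. F. Wong, "Detectability of symbol manipulation by an amplify-and-forward relay," arXiv:1205.2681, 2012.

[11] R. Cao, "Detecting Byzantine attacks for Gaussian two-way relay system," arXiv:1612.01707, 2016.

[12] A. Lapidoth, "Nearest neighbor decoding for additive non-Gaussian noise channels," *IEEE Trans. Inf. Theory*, vol. 42, no. 5, 1996.
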